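\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sS}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SD}{\sS^{\DD}}
\newcommand{\SDC}{\sS^{\DD}_{\CC}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Small diagrams and the small object argument]
{Small diagrams and the ordinary small object argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\DD$ be a cocomplete simplicial category. We give a short proof of
the theorem of Chorny and Dwyer that the small functors from $\DD$ to
simplicial sets form a model category with objectwise weak equivalences
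and fibrations. A single filtered colimit formula shows both that this
category is complete and that Quillen's small object argument, applied
to a set of maps, produces the factorizations.
\end{abstract}

\maketitle

\section{Introduction}

Write $\sS$ for the category of simplicial sets, and let $\DD$ be a
cocomplete simplicial category, in general a large one. Chorny and Dwyer
\cite[Thm.~3.1]{CD} showed that the category $\SD$ of small functors
$\DD\to\sS$ carries the projective model structure. The purpose of this
note is to derive their theorem directly from textbook facts.

The size of $\DD$ causes two difficulties. A limit of small functors is
not obviously small, and the fibrations are described by a proper class
of lifting conditions. In \cite{CD} the first difficulty is met by
quoting a theorem of Day and Lack \cite{DL}. The second is met by
verifying co-solution set conditions, again with the help of that
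theorem, and then applying a generalization of the small object argument
to classes of maps \cite{ChSOA}.

We treat the two difficulties together. Any set of small functors is
built from functors represented by objects of one small subcategory
$\CC\subset\DD$, which we may take to be closed under finite colimits
and under tensoring with simplices. Each of these functors then
satisfies
\[
X(D)\cong\colim_{C\to D,\ C\in\CC}X(C)\qquad\text{for every }D\in\DD,
\]
where the colimit is an ordinary filtered one (\ref{Formula}). A map
between such functors is therefore a fibration everywhere as soon as it
is a fibration on $\CC$, and to factor a map it is enough to solve the
lifting problems that come from~$\CC$. Completeness follows from the
same formula by an interchange of limits and colimits. We use neither
co-solution sets nor the generalized small object argument, and we quote
no result of \cite{CD} or \cite{DL}.

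Two of the ideas have close precedents. Day and Lack enlarge a small
subcategory in this way to construct limits. Biedermann and Chorny
\cite{BC} construct cofibrant replacements from the ordinary small
object argument and filtered colimits, when the index category is
locally presentable. The point here is that no presentability is needed:
the formula holds whether or not $D$ is the colimit of the objects~$C$.
Remarks \ref{HistoryLimits} and \ref{HistoryModel} make the comparison
in more detail, and we close with the example $\DD=\sS^\op$.

\subsection{Notation}
Simplicial sets are called \emph{spaces}; a space is \emph{finite} if it
has finitely many nondegenerate simplices. The category $\DD$ is
enriched over $\sS$, with function complexes $\hom(A,B)$ and underlying
ordinary category $\DD_0$. Functors $\DD\to\sS$ and maps between them
are simplicial. We put $R^A=\hom(A,-)$, and write $X\times K$ for the
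objectwise product of a functor $X$ with a space~$K$.

Throughout, $\DD$ is cocomplete. As in \cite{DL}, on which \cite{CD}
relies, this is meant in the enriched sense. We use only two
consequences: $\DD_0$ has small colimits, and for $A\in\DD$ and $n\ge0$
there is a \emph{tensor} $A\otimes\Delta^n$ with a bijection
\begin{equation}\label{Tensor}
\DD_0(A\otimes\Delta^n,D)\cong\hom(A,D)_n
\end{equation}
natural in $D\in\DD_0$. We regard these colimits and tensors as chosen.
An ordinary cocomplete category, with discrete function complexes, is
covered by taking $A\otimes\Delta^n=A$.

The letter $\kappa$ denotes an infinite regular cardinal. A diagram is
\emph{$\kappa$-small} if its index category has fewer than $\kappa$
morphisms, and a category is \emph{$\kappa$-filtered} if every
$\kappa$-small diagram in it has a cocone. \emph{Filtered} means
$\aleph_0$-filtered.

\subsection{Background}
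Besides Yoneda's lemma \cite{Kelly}, we use three standard facts.
\begin{enumerate}
\item[(A)] In sets, and hence in $\sS$, $\kappa$-filtered colimits
commute with $\kappa$-small limits \cite[1.59]{AR}. In particular
$\sS_0(K,-)$ preserves filtered colimits if $K$ is finite.
\item[(B)] $\sS$ is a model category. Its fibrations are the maps with
the right lifting property for the horn inclusions
$\Lambda^n_k\to\Delta^n$, and its acyclic fibrations are those with the
right lifting property for the boundary inclusions
$\partial\Delta^n\to\Delta^n$. The product of any space with an acyclic
cofibration is an acyclic cofibration \cite[3.6.5, 4.2.8]{Hovey}.
\item[(C)] (Quillen's small object argument \cite[2.1.14]{Hovey}.) Let
$H$ be a \emph{set} of maps in a cocomplete category $\mathcal M$, such
that $\mathcal M(U,-)$ preserves filtered colimits whenever $U$ is the
domain of a map in $H$. Then every map in $\mathcal M$ factors
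functorially as $pj$, where $p$ has the right lifting property for $H$
and $j$ is a \emph{relative $H$-cell complex}, that is, a transfinite
composite of pushouts of maps in~$H$.
\end{enumerate}

\section{Small functors and filtered colimits}

In this section we recall what a small functor is, establish the formula
of the introduction, and deduce that $\SD$ has limits and colimits.

\begin{definition}\label{Small}
A functor $X\colon\DD\to\sS$ is \emph{small} if it is a small weighted
colimit of representables. Explicitly, there are a small simplicial
category $\II$ and simplicial functors $F\colon\II\to\DD$ and
$G\colon\II\to\sS$ such that $X$ is an objectwise coequalizer of the two
action maps
\begin{equation}\label{Coend}
\coprod_{i,j\in\II}R^{F(j)}\times\hom(i,j)\times G(i)
\;\rightrightarrows\;
\coprod_{i\in\II}R^{F(i)}\times G(i).
\end{equation}
If $F$ can be chosen with values in a full subcategory $\CC\subset\DD$,
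we say that $X$ is \emph{presented on} $\CC$. We write $\SD$ for the
category of small functors and $\SDC$ for the full subcategory of those
presented on~$\CC$.
\end{definition}

Yoneda's lemma gives a natural bijection
\begin{equation}\label{Yoneda}
\{\text{maps }R^A\times K\to Y\}\cong\{\text{maps }K\to Y(A)\}.
\end{equation}
By \eqref{Coend}, the maps between two small functors therefore form a
set.

\begin{definition}
A small full subcategory $\CC\subset\DD$ is \emph{$\kappa$-closed} if it
contains a colimit, formed in $\DD_0$, of each $\kappa$-small diagram in
$\CC_0$, and a tensor $A\otimes\Delta^n$ for each $A\in\CC$ and $n\ge0$.
For $D\in\DD$, let $\CC/D$ be the small ordinary category whose objects
are the maps $C\to D$ in $\DD_0$ with $C\in\CC$, and whose morphisms are
the commutative triangles.
\end{definition}

\begin{lemma}\label{Closure}
Any set of small functors is presented on a common $\kappa$-closed
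subcategory. If $\CC$ is $\kappa$-closed, then $\CC/D$ is
$\kappa$-filtered for every $D\in\DD$.
\end{lemma}

\begin{proof}
Choose a presentation \eqref{Coend} of each functor, and let $O_0$ be
the set of all objects $F(i)$ that occur. Form $O_{\alpha+1}$ by
adjoining to $O_\alpha$ the tensors $A\otimes\Delta^n$ with
$A\in O_\alpha$ and the colimits of the $\kappa$-small diagrams with
objects in $O_\alpha$. If we use one index category from each
isomorphism class, this is again a set. Take unions at limit ordinals.
Since $\kappa$ is regular, any family of fewer than $\kappa$ objects of
$O_\kappa$ lies in some $O_\alpha$ with $\alpha<\kappa$. So the full
subcategory on $O_\kappa$ is $\kappa$-closed.

Given a $\kappa$-small diagram $\{C_a\to D\}$ in $\CC/D$, the induced
map $\colim_a C_a\to D$ is the vertex of a cocone on it.
\end{proof}

\begin{lemma}\label{Formula}
Let $\CC$ be $\kappa$-closed. A functor $X\colon\DD\to\sS$ is presented
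on $\CC$ if and only if the canonical map
\[
\theta\colon\colim_{(C\to D)\in\CC/D}X(C)\longrightarrow X(D)
\]
is an isomorphism for every $D\in\DD$. Moreover, $\SDC$ is closed under
small objectwise colimits.
\end{lemma}

\begin{proof}
Call $X$ \emph{good} if $\theta$ is an isomorphism for every $D$. The
source and target of $\theta$ both commute with objectwise colimits in
$X$ and with $-\times K$, so the good functors are closed under these
operations. In particular, the last assertion follows from the first.

We claim that $R^A$ is good for $A\in\CC$. Fix $n$, and let $B\in\CC$ be
a tensor $A\otimes\Delta^n$. By \eqref{Tensor}, the map $\theta$ is
given on $n$-simplices by
\[
\colim_{(w\colon C\to D)\in\CC/D}\DD_0(B,C)\longrightarrow\DD_0(B,D),
\qquad [w,v]\longmapsto wv.
\]
Its inverse is $u\mapsto[u,\id_B]$. Indeed, $v\colon B\to C$ is a
morphism from $wv$ to $w$ in $\CC/D$, so that $[wv,\id_B]=[w,v]$. This
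proves the claim, and by \eqref{Coend} every functor presented on $\CC$
is good.

Conversely, suppose that $X$ is good. Let $X'$ be the coequalizer of
\eqref{Coend} with $\II=\CC$, with $F$ the inclusion, and with
$G=X|_{\CC}$. The evaluation maps $R^A\times X(A)\to X$ induce a map
$\varepsilon\colon X'\to X$. For $C\in\CC$ the component $\varepsilon_C$
is an isomorphism by Yoneda's lemma; its inverse sends a simplex $x$ to
the class of $(\id_C,x)$. Since $X'$ and $X$ are both good, every
$\varepsilon_D$ is a colimit of these isomorphisms. Hence $X\cong X'$ is
presented on~$\CC$.
\end{proof}

\begin{theorem}\label{Limits}
The category $\SD$ has all small limits and colimits, and they are
computed objectwise.
\end{theorem}

\begin{proof}
Let $\{X_a\}$ be a small diagram in $\SD$. Its objectwise limit and
colimit have the required universal properties among all simplicial
functors, so we need only show that they are small. Choose $\kappa$ so
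that the diagram is $\kappa$-small, and a $\kappa$-closed $\CC$ on which
every $X_a$ is presented (\ref{Closure}). The colimit lies in $\SDC$ by
\ref{Formula}. Since $\CC/D$ is $\kappa$-filtered, (A) and \ref{Formula}
show that the canonical maps
\[
\colim_{\CC/D}\,\lim_a X_a(C)\longrightarrow
\lim_a\,\colim_{\CC/D}X_a(C)\longrightarrow\lim_a X_a(D)
\]
are isomorphisms. Their composite is $\theta$, so the limit lies in
$\SDC$ as well.
\end{proof}

\begin{remark}\label{HistoryLimits}
Cocompleteness of $\SD$ is in Kelly's book \cite[Prop.~5.34]{Kelly}.
Completeness is due to Day and Lack \cite[Cor.~3.9]{DL}, who treat
weighted limits over a general base and extend results of Freyd and
Rosick\'y on set-valued functors. The proof above is an elementary form
of their second proof \cite[\S4]{DL}, which also passes to a closed
small subcategory but then appeals to the theory of enriched flat
weights. Using tensors to descend to the underlying category is a device
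found in \cite[\S5]{DL}, and the general relation between flat weights
and filtered colimits is studied by Lack and Tendas \cite{LT}. For an
ordinary category $\DD$, Lemma~\ref{Formula} is the familiar formula for
a left Kan extension. Enriched approximate completeness is the subject
of a recent preprint of Chorny and Leoncini \cite{CL}; we have not
examined its arguments, and our comparisons do not cover it.
\end{remark}

\section{The model structure on $\SD$}

We now prove the theorem of Chorny and Dwyer.

\begin{theorem}\label{Main}
Let $\DD$ be a cocomplete simplicial category. Call a map in $\SD$ a
weak equivalence or a fibration if it is one at every object of $\DD$,
and a cofibration if it has the left lifting property for all acyclic
fibrations. With these definitions $\SD$ is a model category.
\end{theorem}

\begin{remark}
We use the axioms MC1--MC5 of \cite{DS}, with MC1 strengthened to
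require all small limits and colimits. As in \cite{CD}, factorizations
are not required to be functorial.
\end{remark}

Two lemmas will provide both factorizations. In them $T$ is a set of
maps between finite spaces, and a map of spaces is called
\emph{$T$-injective} if it has the right lifting property for~$T$.

\begin{lemma}\label{Detect}
Let $\CC$ be $\aleph_0$-closed, and let $p\colon Z\to Y$ be a map in
$\SDC$. If $p_C$ is $T$-injective for every $C\in\CC$, then $p_D$ is
$T$-injective for every $D\in\DD$.
\end{lemma}

\begin{proof}
By \ref{Closure} and \ref{Formula}, $p_D$ is the colimit of the maps
$p_C$ over the filtered category $\CC/D$. Let $t\colon K\to L$ belong to
$T$. The commutative squares from $t$ to $p_D$ form the set
\[
\sS_0(K,Z(D))\times_{\sS_0(K,Y(D))}\sS_0(L,Y(D)),
\]
which by (A) is the colimit of the corresponding sets for the maps
$p_C$. So each such square factors through some $p_C$. It has a lift
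$L\to Z(C)$ there, and composing with $Z(C)\to Z(D)$ gives a lift in the
original square.
\end{proof}

\begin{lemma}\label{Factor}
Every map $f\colon X\to Y$ in $\SD$ factors in $\SD$ as $f=pj$, where
$p$ is objectwise $T$-injective and $j$ is a relative cell complex on
maps $R^C\times t$ with $C\in\DD$ and $t\in T$. The map $j$ has the left
lifting property for all objectwise $T$-injective maps.
\end{lemma}

\begin{proof}
Choose an $\aleph_0$-closed $\CC$ on which $X$ and $Y$ are presented
(\ref{Closure}). The category $\SDC$ is cocomplete, with objectwise
colimits (\ref{Formula}), and it contains the set of maps
\[
H=\{\,R^C\times t\mid C\in\CC,\ t\in T\,\}.
\]
By \eqref{Yoneda} and (A), the domains of these maps satisfy the
hypothesis of (C). We can therefore factor $f$ \emph{within $\SDC$} as
$pj$, where $j$ is a relative $H$-cell complex and $p$ has the right
lifting property for~$H$.

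By \eqref{Yoneda}, a map $q$ in $\SD$ has the right lifting property for
$H$ exactly when $q_C$ is $T$-injective for all $C\in\CC$. Hence $p$ is
objectwise $T$-injective, by \ref{Detect}. Hence also every objectwise
$T$-injective map $q$ in $\SD$ has the right lifting property for $H$.
The colimits that build $j$ are objectwise, so they are colimits in
$\SD$, and $q$ has the right lifting property for~$j$.
\end{proof}

\begin{proof}[Proof of \ref{Main}]
Limits and colimits (MC1) exist by \ref{Limits}. The two-out-of-three
property (MC2) is checked objectwise. Closure under retracts (MC3) is
checked objectwise for weak equivalences and fibrations, and holds for
cofibrations because they are defined by a lifting property.

For the factorizations (MC5), first apply \ref{Factor} with $T$ the set
of boundary inclusions. By (B), the objectwise $T$-injective maps are
the acyclic fibrations. Thus $p$ is an acyclic fibration and $j$ is a
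cofibration.

Next apply \ref{Factor} with $T$ the set of horn inclusions. Now $p$ is
a fibration, and $j$ has the left lifting property for all fibrations;
in particular $j$ is a cofibration. For each $D\in\DD$, the map $j_D$ is
a transfinite composite of pushouts of maps
\[
\hom(C,D)\times\Lambda^n_k\longrightarrow\hom(C,D)\times\Delta^n.
\]
By (B) these are acyclic cofibrations of spaces, and hence so is $j_D$.
Thus $j$ is also a weak equivalence.

One half of the lifting axiom (MC4) is the definition of a cofibration.
The other half is the usual retract argument. Let $f$ be an acyclic
cofibration, and write $f=pj$ as in the previous paragraph. The
fibration $p$ is acyclic by MC2, so there is a map $s$ with $sf=j$ and
$ps=\id$. This exhibits $f$ as a retract of $j$, and so $f$ has the left
lifting property for all fibrations.
\end{proof}

\begin{remark}\label{HistoryModel}
The proof in \cite{CD} builds on ideas of Farjoun \cite{Farjoun}. It
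uses \cite{DL} to see that the functors $X^K\times_{Y^K}Y^L$ are small,
extracts from them a co-solution set for the generating maps, and
chooses such a set afresh at each stage of the generalized small object
argument \cite{ChSOA}. The relative version of the theorem in
\cite[\S2]{ChRel} is deduced from Farjoun's theorem on classes of
orbits, together with \cite{DL} and a co-solution set lemma of
\cite{CD}. In \ref{Factor}, by contrast, one set of maps is fixed in
advance and no limit of functors is formed.

The nearest argument we know is that of Biedermann and Chorny
\cite[\S3]{BC}, for functors on a combinatorial model category. They
construct a cofibrant replacement by attaching cells at
$\mu$-presentable objects, and control its other values by writing each
object as a $\mu$-filtered colimit of $\mu$-presentable ones. They then
use this replacement to verify a co-solution set condition.
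Lemmas \ref{Detect} and \ref{Factor} follow the pattern of their first
step, with \ref{Formula} in place of local presentability.
\end{remark}

\begin{remark}
Lemma \ref{Detect} can fail if $\CC$ is not closed. For $\DD=\sS$, the
map from the identity functor $R^{\Delta^0}$ to the terminal functor
$R^{\emptyset}$ is a fibration at $\emptyset$ and at $\Delta^0$, but not
at~$\Delta^1$.
\end{remark}

\section{Example: contravariant functors of spaces}

To see what is gained by avoiding presentability, consider
$\DD=\sS^\op$. This is one of the two main examples of \cite{CD}, and it
is not locally presentable \cite[1.64]{AR}. Its colimits are limits of
spaces, and the tensor of $A$ with $\Delta^n$ is the function complex
$A^{\Delta^n}$.

Let $\CC$ contain one space from each isomorphism class of spaces with
finitely many simplices in every degree. Such spaces are closed under
finite limits. They are closed under $A\mapsto A^{\Delta^n}$ because
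$\Delta^m\times\Delta^n$ is finite. So $\CC$ is $\aleph_0$-closed, and
for $X\in\SDC$ Lemma~\ref{Formula} reads
\[
X(K)\cong\colim_{K\to C,\ C\in\CC}X(C),
\]
where the colimit is indexed by maps of spaces.

The space $K$ itself need not be recovered from these maps. If $K$ is
the discrete space $\mathbb N$, each map $K\to C$ factors through its
image, which is a finite set. The limit in $\sS$ of the spaces $C$ is
therefore the limit of the finite quotients of $\mathbb N$, which is the
uncountable set of ultrafilters on $\mathbb N$. Nevertheless, by
\ref{Detect}, a map in $\SDC$ that is a fibration at the objects of
$\CC$ is a fibration at $\mathbb N$ and at every other space.

\begin{thebibliography}{99}

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y,
\emph{Locally presentable and accessible categories},
London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem{BC}
G.~Biedermann and B.~Chorny,
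Duality and small functors,
\emph{Algebr. Geom. Topol.} 15 (2015), 2609--2657.

\bibitem{ChSOA}
B.~Chorny,
A generalization of Quillen's small object argument,
\emph{J. Pure Appl. Algebra} 204 (2006), 568--583.

\bibitem{ChRel}
B.~Chorny,
Homotopy theory of relative simplicial presheaves,
\emph{Israel J. Math.} 205 (2015), 471--484.

\bibitem{CD}
B.~Chorny and W.~G. Dwyer,
Homotopy theory of small diagrams over large categories,
\emph{Forum Math.} 21 (2009), 167--179; arXiv:math/0607117.

\bibitem{CL}
B.~Chorny and G.~Leoncini,
On the enriched approximate completeness,
preprint, 2026, arXiv:2610.33543.

\bibitem{DL}
B.~J. Day and S.~Lack,
Limits of small functors,
\emph{J. Pure Appl. Algebra} 210 (2007), 651--663.

\bibitem{Farjoun}
E.~Dror Farjoun,
Homotopy theories for diagrams of spaces,
\emph{Proc. Amer. Math. Soc.} 101 (1987), 181--189.

\bibitem{DS}
W.~G. Dwyer and J.~Spali\'nski,
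Homotopy theories and model categories,
in \emph{Handbook of algebraic topology}, North-Holland, 1995, 73--126.

\bibitem{Hovey}
M.~Hovey,
\emph{Model categories},
Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{Kelly}
G.~M. Kelly,
\emph{Basic concepts of enriched category theory},
London Math. Soc. Lecture Note Ser. 64, Cambridge Univ. Press, 1982.

\bibitem{LT}
S.~Lack and G.~Tendas,
Flat vs.\ filtered colimits in the enriched context,
\emph{Adv. Math.} 404 (2022); arXiv:2107.08612.

\end{thebibliography}

\end{document}
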